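# Gauge-invariant FFLO correlations and flux-controlled pair coherence in a balanced synthetic Hall ribbon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attractive fermions in a synthetic dimension have been found numerically to pair at a momentum proportional to the flux $\phi$, even without population imbalance. For two legs, the case that was simulated, this momentum is the offset produced by a change of basis. We prove that wider ribbons support pairing at gauge-invariant nonzero momenta. We treat $M$ legs at strong coupling, in a window of attraction where dimers are the stable clusters, and determine the pair correlation of the infinite system with error bounds. Pairs on legs $\sigma,\sigma'$ carry momentum $(M+1-\sigma-\sigma')\phi$. In the four-leg ribbon the populations are equal to leading order, and more than half of the pairs carry momentum $\pm\phi$ or $\pm2\phi$. The flux also controls the coherence at finite filling. At one flux the envelope of the correlation is the exact XX-chain function, which decays as $|x|^{-1/2}$. Near a larger flux it approaches the largest long-range order possible for hard-core pairs. Both forms hold over distances that grow as a power of the inverse hopping.

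## I. Introduction

In a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state, fermions pair with nonzero total momentum [1]. One-dimensional atomic gases are a favorable setting for such states, and the momentum usually comes from an imbalance between two species [2].

Synthetic dimensions offer another source of momentum. Raman coupling of $M$ internal states turns an optical lattice into an $M$-leg ribbon with flux $\phi$ per plaquette [3,4]. The atomic interaction is then SU($M$) symmetric and acts equally between all legs. When it is attractive it binds $M$-body baryons, which the Raman field can deform or break [5].

Ghosh and Yadav [6] studied pairing in this system. For $M=2$ they found that the lowest dimer has a momentum linear in $\phi$. Their DMRG calculations on 100 sites showed the same momentum in the pair correlation of a balanced gas. Ghosh *et al.* [7] used DMRG and bosonization to study ribbons with uniform Raman couplings. They found fluids of baryons, fluids of nonlocal pairs, and phase separation. Paired phases of a two-leg ladder with other interactions were studied in Ref. [8].

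Two questions remain. The first is whether the pair momentum is physical. As shown in Sec. II, a peak at $\phi$ in the basis of Ref. [6] is a peak at zero in the gauge-invariant correlation. The second is what can be proved in the thermodynamic limit. Tightly bound pairs are expected to form an impenetrable Bose gas [9]. However, the rigorous theory of dilute one-dimensional gases in Ref. [10] concerns the energy, and it lists the momentum distribution as an open problem.

Here we address both questions at strong coupling. We compute the gauge-invariant pair correlation in every translation-invariant ground state, both in the dilute gas and, near special fluxes, at finite filling. For two legs this proves the momentum reported in Ref. [6] in that regime and supplies the envelope. For four legs it gives an asymptotically balanced gas with five distinct pair momenta, whose coherence is tuned by the flux. To our knowledge, these are the first proofs of such correlations for the interacting ribbon.

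Several ingredients are known. We use a local Schrieffer-Wolff transformation [11], with commutator estimates like those of Ref. [12]. We separate high and low momenta as in Ref. [13]. The principle that a two-point function can force closeness to a pure free-fermion state appears in Ref. [14]. Leg-dependent momenta are familiar from the Meissner phase of bosonic ladders [15], and the phases of the XXZ chain are standard [16]. What we add is a reduction that is exact in the two-body sector and has errors that vanish with the density, together with a stability bound for the nonlocal Jordan-Wigner string.

Sections II and III define the model and its on-site levels. Section IV treats dimers, Sec. V states the many-body theorems, and Sec. VI discusses their scope. The proofs are in the Appendices.

## II. Model

Let $x\in\mathbb Z$ label the sites and $\sigma=1,\dots,M$ the legs. The Hamiltonian is

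$$
H=\sum_{x,\sigma}\Big(-t\,C^\dagger_{x+1,\sigma}C_{x\sigma}+\Omega_\sigma e^{-i\phi x}C^\dagger_{x,\sigma+1}C_{x\sigma}+\text{h.c.}\Big)-\frac U2\sum_xN_x(N_x-1). \tag{1}
$$

Here $N_x$ counts the fermions on site $x$, and the Raman term runs over $\sigma<M$. We assume $\Omega_\sigma=\Omega_{M-\sigma}>0$, which includes the couplings of Refs. [6] and [7]. Energies are measured in units of $U$, and $t>0$ is the small parameter.

Put $m_\sigma=\sigma-(M+1)/2$ and $c^\dagger_{x\sigma}=e^{-im_\sigma\phi x}C^\dagger_{x\sigma}$. In this basis the Raman term is real, the hopping on leg $\sigma$ is $-te^{im_\sigma\phi}$, and $H$ is translation invariant.

We study the pair correlation

$$
\mathcal X_{\sigma\sigma'}(x)=\langle C^\dagger_{0\sigma}C^\dagger_{0\sigma'}C_{x\sigma'}C_{x\sigma}\rangle=e^{iQ_{\sigma\sigma'}x}\langle A_0^\dagger A_x\rangle , \tag{2}
$$

where $A_x=c_{x\sigma'}c_{x\sigma}$ and

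$$
Q_{\sigma\sigma'}=(M+1-\sigma-\sigma')\,\phi .
$$

The leg hoppings in (1) are real. Hence $\mathcal X_{\sigma\sigma'}$ is the correlation with Wilson lines inserted along the two legs, and it is gauge invariant. Its Fourier transform is the distribution of the kinetic momentum of the pairs.

Reference [6] uses the operators $b_{x\sigma}=e^{i(M-1)\phi x/2}c_{x\sigma}$. For $M=2$ their pair correlation is exactly $e^{i\phi x}\mathcal X_{12}(x)$. A peak at $\phi$ in that basis therefore means zero kinetic momentum.

By a *ground state* at pair density $\rho$ we mean a state of the infinite system with the following properties. It is invariant under translations of the $c$'s and under global phase rotations, it has $\langle N_x\rangle=2\rho$, and it minimizes the energy per site among such states. Every thermodynamic limit of spatially averaged, fixed-number ground states of open chains is of this kind.

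## III. Single particle physics

The Raman matrix on one site has simple eigenvalues $\varepsilon_1<\dots<\varepsilon_M$. Its real eigenvectors $u_a$ have alternating parity under $\sigma\to M+1-\sigma$. With $\gamma^\dagger_{xa}=\sum_\sigma u_a(\sigma)c^\dagger_{x\sigma}$, the hopping on a bond is

$$
T_x=-t\sum_{a,b}W_{ab}\gamma^\dagger_{x+1,a}\gamma_{xb}+\text{h.c.},\qquad W_{ab}=\sum_\sigma u_a(\sigma)u_b(\sigma)e^{im_\sigma\phi}.
$$

By parity, $W_{11}$ and $W_{22}$ are real, and $W_{12}=W_{21}$ is imaginary. We write $\delta_1=\varepsilon_2-\varepsilon_1$.

For $M=4$, put $\Delta_0=(\Omega_2^2+4\Omega_1^2)^{1/2}$, $\kappa=\Omega_2/\Delta_0$ and $r_\pm=\sqrt{(1\pm\kappa)/2}$. The levels are $\pm(\Delta_0\pm\Omega_2)/2$. Up to signs $(-1)^\sigma$, which play no role,

$$
u_1=\tfrac1{\sqrt2}(r_-,r_+,r_+,r_-),\qquad u_2=\tfrac1{\sqrt2}(r_+,r_-,-r_-,-r_+). \tag{3}
$$

Thus $u_1(\sigma)^2+u_2(\sigma)^2=1/2$ on every leg.

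## IV. Two-body physics

### A. Formulation

At $t=0$, the lowest energy of $r$ fermions on one site is $E_r=\varepsilon_1+\dots+\varepsilon_r-Ur(r-1)/2$. Put $\mu=E_2/2$. We assume throughout that the parameters lie in the *dimer window*,

$$
E_r>r\mu\qquad\text{for all }r\neq0,2. \tag{4}
$$

Let $h_x$ be the on-site Hamiltonian minus $\mu N_x$. Its kernel is spanned by the empty state and the dimer $|d_x\rangle=\gamma^\dagger_{x1}\gamma^\dagger_{x2}|0\rangle$. All other on-site states, which we call *defects*, have energy at least some $g>0$. The amplitude of the dimer on two given legs is

$$
\psi_{\sigma\sigma'}=u_1(\sigma)u_2(\sigma')-u_1(\sigma')u_2(\sigma).
$$

Let $d_x=|0\rangle\langle d_x|$ act on site $x$, and let $n_x=d_x^\dagger d_x$. Second-order perturbation theory on a bond gives

$$
-J(d_0^\dagger d_1+\text{h.c.})-\Sigma\,(n_0+n_1)+Vn_0n_1, \tag{5}
$$

with $J=jt^2$, $V=vt^2$ and

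$$
j=\frac{2W_{11}W_{22}}U+\frac{2U|W_{12}|^2}{U^2-\delta_1^2},\qquad
\Sigma=t^2\sum_{b\le2}\sum_a\frac{|W_{ab}|^2}{U+\varepsilon_a-\varepsilon_b},
$$

$$
v=\frac{2\Sigma}{t^2}-2\sum_{b\le2<a}\frac{|W_{ab}|^2}{\varepsilon_a-\varepsilon_b-U}. \tag{6}
$$

To see this, move a fermion from level $b$ of a dimer to level $a$ of a neighboring site. The cost is $U+\varepsilon_a-\varepsilon_b$ if the neighbor is empty, and $\varepsilon_a-\varepsilon_b-U$ if it holds a dimer. Moving the second fermion as well gives

$$
j=\sum_{a,b\le2}\frac{(-1)^{a+b}W_{ab}W_{3-a,3-b}}{U+\varepsilon_a-\varepsilon_b}.
$$

When $j>0$ we define

$$
\lambda=2+v/j .
$$

The value $\lambda=2$ is the XX point of (5), and $\lambda=0$ is its ferromagnetic point.

### B. Results

**Proposition 1.** *For small $t$, the lowest two-body band $2\mu+E(k)$ is isolated. The function $\xi(k)=E(k)-E(0)$ is even and satisfies*

$$
\xi'(k)=\big(2J+O(t^3)\big)\sin k . \tag{7}
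$$

The proof is in Appendix A. For $j>0$ and small $t$, the minimum is therefore exactly at $k=0$. In the basis of Ref. [6] it is at momentum $(M-1)\phi$.

*Two legs.* The window is $U>2\Omega_1$. Here $j\ge2/U$ and $v=2j$, so $\lambda=4$ at every flux.

*Four legs.* Inserting the levels into (4) gives

$$
\Omega_2<U<\Delta_0/2 . \tag{8}
$$

The window is nonempty exactly when $\kappa<1/2$, and then the condition for $r=3$ holds automatically. For uniform couplings it is $\Omega<U<\sqrt5\,\Omega/2$, with $\kappa^2=1/5$. From (3),

$$
\psi_{12}^2=\psi_{34}^2=\frac{\kappa^2}4,\qquad \psi_{13}^2=\psi_{24}^2=\frac14,\qquad \psi_{14}^2=\psi_{23}^2=\frac{1-\kappa^2}4. \tag{9}
$$

These weights define the form factor

$$
F(\theta)=\sum_{\sigma<\sigma'}\psi_{\sigma\sigma'}^2e^{i(m_\sigma+m_{\sigma'})\theta}=\cos^2\tfrac\theta2\,\big(1-4\kappa^2\sin^2\tfrac\theta2\big). \tag{10}
$$

The Cauchy-Binet formula gives $W_{11}W_{22}+|W_{12}|^2=F(\phi)$. Hence $j\ge2F(\phi)/U>0$ for $0\le\phi<\pi$.

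At $\phi=0$ we have $W=1$ and $\lambda=4$. At $\phi=\pi$, the matrix $W$ connects level $b$ only to level $5-b$. Then $j=0$ and

$$
v=2\sum_{b\le2}\left[\frac1{2|\varepsilon_b|+U}-\frac1{2|\varepsilon_b|-U}\right]<0 .
$$

So $\lambda\to-\infty$ as $\phi\to\pi$. By continuity, $\lambda$ has a first zero $\phi_*<\pi$, and $v$ has a zero $\phi_0\in(0,\phi_*)$.

*More legs.* For uniform couplings and any $M\ge4$, all level spacings are at least $\delta_1$, and the second is strictly larger. At $U=\delta_1$ we have

$$
E_r-r\mu=\sum_{a\le r}\big[\varepsilon_a-\varepsilon_1-(a-1)\delta_1\big]>0\qquad(r\ge3).
$$

Thus (4) holds for $U$ slightly above $\delta_1$. The eigenvectors are sine waves, so every $\psi_{\sigma\sigma'}$ with $\sigma\ne\sigma'$ is nonzero. Both $j$ and $\lambda$ are positive at small flux.

For the spin couplings of Ref. [6], $E_r/r$ is affine in $r$. The window is then empty when $M\ge3$.

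## V. Many body physics

Below, the threshold $t_0$ and the constants $C$ depend only on $M$, an upper bound for the $\Omega_\sigma$, and positive lower bounds for $g$ and $j$. In Theorem 1 they also depend on a positive lower bound for $\lambda$. They do not depend on $\rho$, $x$ or the choice of ground state.

For $t<t_0$ and $0<\rho<1$, every ground state has leg populations

$$
\langle C^\dagger_{x\sigma}C_{x\sigma}\rangle=\rho\,\big[u_1(\sigma)^2+u_2(\sigma)^2+O(t)\big], \tag{11}
$$

as shown in Appendix A. The four-leg gas is therefore balanced up to a relative error $O(t)$.

Let $G_\rho(x)$ be the one-body correlation of hard-core bosons in the ground state of the XX chain at density $\rho$. It is a Toeplitz determinant. For fixed $0<\rho<1$,

$$
G_\rho(x)=\frac{\pi\,\mathsf G(1/2)^4}{\sqrt2}\sqrt{\frac{\sin\pi\rho}{|x|}}\;\big(1+o(1)\big)\qquad(|x|\to\infty), \tag{12}
$$

where $\mathsf G$ is the Barnes function [17]. This is a proved case of the Fisher-Hartwig formula, with two jumps of equal parameter [18].

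**Theorem 1.** *Assume $j>0$, $\lambda>0$, $t<t_0$ and $0<\rho\le1/2$. Put $\eta=\rho(|v|+t)$. There are numbers $Z_{\sigma\sigma'}=\psi_{\sigma\sigma'}^2+O(t)$, independent of $\rho$, such that every ground state satisfies, for all $x$,*

$$
\big|e^{-iQ_{\sigma\sigma'}x}\mathcal X_{\sigma\sigma'}(x)-Z_{\sigma\sigma'}G_\rho(x)\big|\le C\rho\,(1+\rho|x|)^{1/2}\,\eta^{1/8}, \tag{13}
$$

$$
|\langle C^\dagger_{0\sigma}C_{x\sigma'}\rangle|\le C\rho\,\big(\eta+e^{-|x|/2}\big). \tag{14}
$$

The parameter $\eta$ is small in two different regimes.

*Dilute gas.* Keep $t$ fixed and let $\rho\to0$ with $\rho x$ fixed. Then $G_\rho(x)/\rho$ tends to the correlation function of the impenetrable Bose gas, whose tail is proportional to $(\rho|x|)^{-1/2}$ [19]. By (13), $e^{-iQ_{\sigma\sigma'}x}\mathcal X_{\sigma\sigma'}(x)/\rho$ tends to $Z_{\sigma\sigma'}$ times this function. By (14), the single-particle correlation vanishes on the same scale. This regime covers two legs at every flux and four legs for $0\le\phi<\phi_*$. It also covers uniform ribbons with $M\ge4$ at small flux, which have $2M-3$ distinct pair momenta.

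*Finite filling.* For four legs at $\phi=\phi_0$ we have $\eta=\rho t$. At any fixed $\rho\le1/2$, Eqs. (12) and (13) give the $|x|^{-1/2}$ law, with its amplitude, throughout $1\ll|x|\ll t^{-1/8}$. The single-particle correlation is negligible there.

At larger flux the envelope becomes flat.

**Theorem 2.** *Assume $j>0$, $t<t_0$ and $0<\rho<1$. Every ground state satisfies the following for $x\neq0$.*

*(a) If $0<\lambda\le1$, then*

$$
\big|e^{-iQ_{\sigma\sigma'}x}\mathcal X_{\sigma\sigma'}(x)-\psi_{\sigma\sigma'}^2\,\rho(1-\rho)\big|\le C\Big(|x|\sqrt{\lambda+t}+(\lambda+t)^{1/4}+\frac t\lambda\Big). \tag{15}
$$

*(b) If $\lambda<0$, then $|\mathcal X_{\sigma\sigma'}(x)|\le Ct\,(1+|x|/|\lambda|)$.*

For four legs, choose $\phi<\phi_*$ with $\lambda=\sqrt t$. At every filling, the envelope is then asymptotically constant for $|x|\ll t^{-1/4}$. Its value $\rho(1-\rho)$ is the largest long-range order that hard-core bosons can have at density $\rho$. Where $\lambda<0$, pair coherence disappears as $t\to0$, and the proof shows that dimers and empty sites segregate.

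In the coherent regimes, (9) gives the leading distribution of the four-leg pairs over kinetic momenta:

| Momentum | Legs | Fraction of pairs |
|---|---|---|
| $0$ | (1,4), (2,3) | $(1-\kappa^2)/2$ |
| $\pm\phi$ | (1,3), (2,4) | $1/4$ each |
| $\pm2\phi$ | (1,2), (3,4) | $\kappa^2/4$ each |

The flavor sum $\sum_{\sigma<\sigma'}\mathcal X_{\sigma\sigma'}(x)$ is, to leading order, the envelope times $F(\phi x)$. It is modulated with period $2\pi/\phi$ and has nodes at $\phi x=\pi$ modulo $2\pi$.

## VI. Summary and Outlook

We have proved that an attractive synthetic ribbon can carry pair correlations at gauge-invariant momenta linear in the flux, with asymptotically equal leg populations. Four legs suffice. In the two-leg ribbon at strong coupling, the kinetic momentum of the pairs is zero and $\lambda$ does not depend on the flux. With four legs, the flux takes the pairs from $|x|^{-1/2}$ decay to asymptotically maximal coherence, and finally to segregation.

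The results have three limitations. First, they require small $t$, and we have not estimated $t_0$. They do not address the critical attraction discussed in Ref. [6]. Second, although the thermodynamic limit is taken first, the correlations are determined only over finite windows that grow as $\eta$ or $t$ decreases. We do not prove a power law as $|x|\to\infty$ at fixed parameters. Third, the several kinetic momenta belong to a single condensate and are imposed by the flux. They are not selected by spontaneous symmetry breaking.

Luttinger liquid theory predicts an exponent that varies continuously for $0\le\phi<\phi_*$ [16]. Proving this at all distances is the natural next problem.

## Appendix A: Reduction to hard-core bosons

### 1. Local expansions

Let $I$ denote finite intervals. For $O=\sum_IO_I$, put $|O|_\beta=\sum_Ie^{\beta|I|}\|O_I\|$. Let $S=\sum_IS_I$ be translation invariant, anti-Hermitian and number conserving, with $\|S\|_*=\sum_{I\ni0}e^{2|I|}\|S_I\|$.

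Assign each commutator $[S_{I'},O_I]$ to $I\cup I'$. It vanishes unless the intervals overlap. For $1\le\beta'<\beta\le2$,

$$
|[S,O]|_{\beta'}\le2\|S\|_*\sum_I|I|e^{\beta'|I|}\|O_I\|\le\frac{2\|S\|_*}{e(\beta-\beta')}\,|O|_\beta .
$$

Taking $k$ equal steps gives $|\mathrm{ad}_S^kO|_1\le k!\,(2\|S\|_*)^k|O|_2$. Thus, for small $S$, the series $\tilde O=e^SOe^{-S}$ converges geometrically.

The map $O\mapsto\tilde O$ is an automorphism commuting with translations and phase rotations. We define the dressed state by $\langle\tilde O\rangle'=\langle O\rangle$. It has the same density, because each $S_I$ conserves particle number.

We use three projectors on an interval:

- $P_I$ projects onto configurations without defects.
- $\bar P_I=1-P_I$.
- $B_I$ projects onto configurations containing a defect or at least two dimers.

The only states of $I$ outside the range of $B_I$ are the empty state and the one-dimer states.

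### 2. The generator

Take $S=S^{(1)}+S^{(2)}$. On the bond $I=\{x,x+1\}$, let

$$
S^{(1)}_I=(h_x+h_{x+1})^{-1}\bar P_IT_xP_I-\text{h.c.}
$$

Since $P_IT_xP_I=0$, we have $T_x+[S_I^{(1)},h_x+h_{x+1}]=\bar P_IT_x\bar P_I$.

Let $\mathbf y$ run over the two-particle configurations of sites and levels that are not dimers. Let $L(\mathbf y,x)$ be the operator $|\mathbf y\rangle\langle d_x|$ on the smallest interval containing $\mathbf y$ and $x$. Put

$$
S^{(2)}=\sum_{x,\mathbf y}s(\mathbf y-x)L(\mathbf y,x)-\text{h.c.},\qquad \|s\|=\sum_{\mathbf y}e^{3(|y_1|+|y_2|)}|s(\mathbf y)| ,
$$

where $y_1\le y_2$ are the occupied sites. Then $\|S^{(2)}\|_*\le C\|s\|$.

On the two-particle space, consider the Banach algebra of matrices with norm $\sup_b\sum_ae^{3\,\mathrm{dist}(a,b)}|X_{ab}|$. Here dist is the $\ell^1$ distance between ordered positions. The operators $H_\mu=H-\mu N$, $S^{(1)}$ and $S^{(2)}$ have norms $O(1)$, $O(t)$ and $O(\|s\|)$ in this algebra.

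The non-dimer component of $e^SH_\mu e^{-S}|d_0\rangle$ is therefore $-hs+\mathcal N(s)$, where $h=\sum_xh_x$. We have $\mathcal N(0)=O(t^2)$, and $\mathcal N$ has Lipschitz constant $O(t)$ on the ball $\|s\|\le t$. On non-dimer configurations, $h$ is diagonal and at least $g$.

The contraction principle now gives a solution of $s=h^{-1}\mathcal N(s)$ with $\|s\|=O(t^2)$. With this choice,

$$
\langle\mathbf y|\tilde H_\mu|d_x\rangle=0\quad\text{for all }\mathbf y,x. \tag{A1}
$$

### 3. The transformed Hamiltonian

Write $\tilde H_\mu=h+\sum_IK_I$ and $K=K^{(1)}+K^{(2)}+K^{(3)}$. Here $K^{(1)}_I=\bar P_IT_x\bar P_I$ on bonds,

$$
K^{(2)}=\tfrac12[S^{(1)},T+K^{(1)}]+[S^{(2)},h],
$$

with $T=\sum_xT_x$, and $K^{(3)}$ contains the remaining terms. By Sec. A1,

$$
\sum_{I\ni0}e^{|I|}\|K^{(p)}_I\|\le Ct^p .
$$

Each $K_I$ is self-adjoint, conserves particle number and annihilates the empty interval.

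On a bond, $P_IK^{(2)}_IP_I$ equals (5). On other intervals it vanishes. Indeed, hops on two different bonds change the parity of the end sites, and $h$ annihilates states without defects.

Put $\tau(y-x)=\langle d_y|\tilde H_\mu|d_x\rangle$. Then

$$
\tau(r)=-2\Sigma\,\delta_{r0}-J\delta_{|r|,1}+\tau_3(r),\qquad\sum_r(1+r^2)|\tau_3(r)|\le Ct^3 .
$$

By (A1), the Fourier transform $E(k)$ of $\tau$ is an exact two-body band. The rest of the two-body spectrum of $H_\mu$ lies above $g-Ct$.

Complex conjugation combined with $\sigma\to M+1-\sigma$ preserves $H$ and reverses $k$. Hence $E$ is even. The bound $|\sin rk|\le|r||\sin k|$ then gives (7), which proves Proposition 1.

### 4. The energy

Let $a_x$ be hard-core boson operators and $f_x$ their Jordan-Wigner fermions. Define a map $\Phi$ from boson to fermion observables, site by site, by

$$
\Phi(X)=\iota X\iota^\dagger+\langle0|X|0\rangle\,\bar P_{\{x\}} .
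$$

Here $\iota$ identifies the two boson states with the empty state and the dimer. The map is unital and completely positive, so $\nu(X)=\langle\Phi(X)\rangle'$ is a boson state. It treats defects as empty sites. We also write $n_x$ for $a_x^\dagger a_x$.

Let $\nu(k)\in[0,1]$ be the momentum distribution of the $f$'s, and let $\int$ stand for $\int_{-\pi}^\pi dk/2\pi$. Define

$$
\bar q=\langle\bar P_{\{0\}}\rangle',\qquad\rho_\nu=\nu(n_0),\qquad Y=\sum_{r\ge1}r^{-4}\nu(n_0n_r).
$$

Counting particles gives $0\le\rho-\rho_\nu\le M\bar q/2$.

**Lemma 1.** *Consider any translation- and phase-invariant state of pair density $\rho$. Let $\mathcal E$ be its energy per site minus $(2\mu+E(0))\rho$. Then*

$$
\Big|\mathcal E-\langle h_0\rangle'-\int\xi\nu-V\nu(n_0n_1)\Big|\le C\,(t\bar q+t^3Y). \tag{A2}
$$

*Moreover, $\langle h_0\rangle'\ge g\bar q$. Every invariant boson state $\nu$ arises from a fermion state with $\bar q=\langle h_0\rangle'=0$.*

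*Proof.* Define

$$
K_I^\flat=\sum_{x,y\in I}\langle d_y|K_I|d_x\rangle\,\Phi(f_y^\dagger f_x)+\sum_{x\in I,\ \mathbf y\subset I}\big(\langle\mathbf y|K_I|d_x\rangle L(\mathbf y,x)+\text{h.c.}\big).
$$

The operators $K_I^\flat$ and $K_I$ agree on the empty and one-dimer states of $I$. Their self-adjoint difference $R_I=K_I-K_I^\flat$ therefore satisfies

$$
R_I=B_IR_IB_I,\qquad\|R_I\|\le C|I|^3\|K_I\| .
$$

The same holds for each order $p$ separately.

On summing over $I$, the coefficients of the $L$'s cancel by (A1). The remaining part is $\sum_{x,y}\tau(y-x)\Phi(f_y^\dagger f_x)$. Its expectation per site is $\int\xi\nu+E(0)\rho_\nu$, and $E(0)(\rho-\rho_\nu)=O(t^2\bar q)$.

To estimate the $R_I$, use

$$
\langle\bar P_I\rangle'\le|I|\bar q,\qquad\langle B_I\rangle'\le|I|\bar q+|I|^5Y. \tag{A3}
$$

The first-order term has $\bar P_I$ on both sides and contributes $O(t\bar q)$. The third-order terms contribute $O(t^3(\bar q+Y))$.

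At second order, $P_IR_I^{(2)}P_I$ equals $Vn_xn_{x+1}$ on a bond and vanishes otherwise. By Cauchy-Schwarz, the rest of $\langle R_I^{(2)}\rangle'$ is at most

$$
2\|R_I^{(2)}\|\big(\langle\bar P_I\rangle'\langle B_I\rangle'\big)^{1/2}.
$$

Summed per site, this is at most $Ct^2\sqrt{\bar q(\bar q+Y)}\le C(t\bar q+t^3Y)$. This proves (A2).

For the last claim, embed $\nu$ with $\iota$ and undo the dressing. ∎

The boson terms in (A2) are all $O(t^2\rho)$. Comparing a ground state with any embedded boson state of density $\rho$ therefore gives

$$
\bar q\le Ct^2\rho. \tag{A4}
$$

### 5. Observables

Write $\|X\|'=(\langle X^\dagger X\rangle')^{1/2}$.

*Pair operator.* Expand $\tilde A_0=\sum_{I\ni0}O_I$. From each term subtract $\sum_{y\in I}\langle0|O_I|d_y\rangle d_y$. The remainder annihilates the empty and one-dimer states, so it has a factor $B_I$ on its right. The zeroth-order term lives on one site, where $B_{\{0\}}=\bar P_{\{0\}}$. By (A3),

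$$
\Big\|\tilde A_0-\sum_yz(y)d_y\Big\|'\le C\big(\sqrt{\bar q}+t\sqrt Y\big), \tag{A5}
$$

where the coefficients $z(y)$ are independent of the state and

$$
\sum_y(1+|y|)\,|z(y)-\psi_{\sigma\sigma'}\delta_{y0}|\le Ct .
$$

*Single-particle operator.* Each term $O_I$ of $\tilde c_{0\sigma}$ is odd, so $O_I=\bar P_IO_I+P_IO_I\bar P_I$. Consider a term $O_I$ of $\tilde c_{0\sigma}$ and a term $O_{I'}$ of $\tilde c_{x\sigma'}$.

If the intervals are disjoint, $\bar P_{I'}$ commutes with $O_I^\dagger$. Hence

$$
|\langle O_I^\dagger O_{I'}\rangle'|\le2\|O_I\|\|O_{I'}\|(|I'|\bar q)^{1/2}.
$$

If they overlap, then $|I|+|I'|>|x|$. Both terms annihilate the empty interval, so $\|O_I\|'\le\|O_I\|(2\rho|I|)^{1/2}$, and likewise for $I'$. Summing gives

$$
|\langle c^\dagger_{0\sigma}c_{x\sigma'}\rangle|\le C\big(\sqrt{\bar q}+\rho e^{-|x|/2}\big). \tag{A6}
$$

*Populations.* Dressing changes $c^\dagger_{0\sigma}c_{0\sigma}$ by terms of weighted norm $O(t)$. These annihilate the empty interval on both sides, so their expectation is $O(t\rho)$. The undressed operator has expectation

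$$
\rho_\nu\big[u_1(\sigma)^2+u_2(\sigma)^2\big]+O\big(\bar q+\sqrt{\rho\bar q}\big).
$$

With (A4), this proves (11).

## Appendix B: Proof of Theorem 1

Put $k_F=\pi\rho$ and $\chi(k)=2(1-\cos k)$. Let $\nu_F$ be the Fermi sea on $|k|\le k_F$, and write $\|X\|_\nu=\nu(X^\dagger X)^{1/2}$.

### 1. Close pairs

Let $f_\pm=(f_0\pm f_r)/\sqrt2$, so that $\nu(n_0n_r)=\|f_+f_-\|_\nu^2$. Split $f_-=f^<+f^>$ at momentum $|k|=\Lambda$, and put $\mathcal K=\int_{|k|>\Lambda}\chi\nu$.

Since $1-\cos rk\le r^2\chi(k)/2$,

$$
\|f_+f^>\|_\nu^2\le\|f^>\|_\nu^2\le r^2\mathcal K/2 .
$$

For the low momenta, anticommutation gives

$$
\|f_+f^<\|_\nu^2\le\|f^<\|^2\,\|f_+\|^2_\nu\le Cr^2\Lambda^3\rho .
$$

Thus, for every $\delta>0$,

$$
\nu(n_0n_r)\le r^2\Big[\frac{1+\delta}2\,\mathcal K+C_\delta\Lambda^3\rho\Big]. \tag{B1}
$$

Taking $\Lambda=k_F$ shows that $\nu_F(n_0n_r)\le Cr^2\rho^4$.

### 2. Excitations of the Fermi sea

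Define

$$
\mathsf e(k)=|\nu(k)-\nu_F(k)|,\qquad\Gamma=\int|\chi-\chi(k_F)|\,\mathsf e .
$$

By (7), $\xi$ increases with $|k|$. Hence

$$
\int\xi(\nu-\nu_F)=\int|\xi-\xi(k_F)|\,\mathsf e+\xi(k_F)(\rho_\nu-\rho)\ge(J-Ct^3)\Gamma-Ct^2\bar q .
$$

Compare the ground state with the embedded Fermi sea, using Lemma 1 and (B1). This gives

$$
(g-Ct)\bar q+(J-Ct^3)\Gamma+V\nu(n_0n_1)-Ct^3Y\le C(|V|+t^3)\rho^4. \tag{B2}
$$

Let $\lambda_0\in(0,1]$ be a lower bound for $\lambda$, so that $V\ge-(2-\lambda_0)J$. Take $\Lambda=k_F/\delta$. For $|k|>\Lambda$ we have $\chi(k_F)/\chi(k)\le\pi^2\delta^2/4$. Therefore $\mathcal K\le\Gamma/(1-\pi^2\delta^2/4)$.

Fix $\delta$ small enough, depending only on $\lambda_0$. Then (B1) gives

$$
V\nu(n_0n_1)\ge-(1-\lambda_0/4)J\Gamma-C|V|\rho^4,\qquad Y\le C(\Gamma+\rho^4).
$$

Insert these in (B2) and take $t$ small. Since $\eta\le C\rho$, we obtain

$$
\Gamma\le C\eta\rho^3,\qquad\bar q\le Ct^2\eta\rho^3,\qquad Y\le C\rho^4,\qquad\int\chi\nu\le C\rho^3. \tag{B3}
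$$

Because $k_F\le\pi/2$, the quantity $|\chi(k)-\chi(k_F)|$ is at least a constant times $\rho\,\big||k|-k_F\big|$. Splitting the integral at $\big||k|-k_F\big|=\rho\sqrt\eta$ gives

$$
\int\mathsf e\le\epsilon\rho,\qquad\epsilon=C\sqrt\eta. \tag{B4}
$$

### 3. Parity operators

For a finite-dimensional space $\mathcal V$ of modes, let $\Xi_{\mathcal V}=(-1)^{N_{\mathcal V}}$, where $N_{\mathcal V}$ counts the $f$ fermions in $\mathcal V$.

**Lemma 2.** *If $\mathcal V$ is supported on an interval of $R$ sites, then*

$$
|\nu(\Xi_{\mathcal V})-\nu_F(\Xi_{\mathcal V})|\le C\rho R\sqrt\epsilon .
$$

*Proof.* Let $\Pi$ be the one-body projector onto $|k|\le k_F$. Choose an orthonormal basis $w_i$ of $\mathcal V$ with $\langle w_i,\Pi w_l\rangle=p_i\delta_{il}$. Put

$$
\alpha_i=f((1-\Pi)w_i),\qquad\beta_i=f(\Pi w_i),\qquad s_i=1-2f^\dagger(w_i)f(w_i).
$$

Then $\Xi_{\mathcal V}=\prod_is_i$ and $\|\beta_i\|=\sqrt{p_i}$. The anticommutation relations give

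$$
s_i-(1-2p_i)=-2\big(\alpha_i^\dagger\alpha_i-\beta_i\beta_i^\dagger+\beta_i^\dagger\alpha_i+\alpha_i^\dagger\beta_i\big).
$$

Also, $\nu(\alpha_i^\dagger\alpha_i)+\nu(\beta_i\beta_i^\dagger)=e_i$, where $e_i=\langle w_i,\mathsf e\,w_i\rangle$.

For $l\ne i$, the vectors $\Pi w_i$ and $(1-\Pi)w_i$ are orthogonal to $w_l$. Hence $\alpha_i$, $\beta_i$ and their adjoints commute with $s_l$. If $X$ is any product of such $s_l$, Cauchy-Schwarz gives

$$
\big|\nu\big(X[s_i-(1-2p_i)]\big)\big|\le2e_i+4\sqrt{p_ie_i}.
$$

Replace the factors $s_i$ by the numbers $1-2p_i\in[-1,1]$, one at a time. The final product is $\nu_F(\Xi_{\mathcal V})$. The total error is at most

$$
2\sum_ie_i+4\Big(\sum_ip_i\Big)^{1/2}\Big(\sum_ie_i\Big)^{1/2}.
$$

Finally, $\sum_ip_i\le\rho R$ and $\sum_ie_i\le\epsilon\rho R$, and $\epsilon$ is bounded. ∎

### 4. The string

For $x\ge1$ we have $a_0^\dagger a_x=f_0^\dagger\,\Xi\,f_x$, where $\Xi$ is the parity of the sites $1,\dots,x-1$.

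Replace $f_0$ by its average over the $\ell$ sites $-\ell+1,\dots,0$. Replace $f_x$ by its average over $x,\dots,x+\ell-1$. Since $\|f_1-f_0\|_\nu^2=\int\chi\nu\le C\rho^3$, this changes the expectation by at most $C(\ell-1)\rho^2$. The same is true in $\nu_F$.

The new operator is $\ell^{-1}f^\dagger(w)f(w')\,\Xi$. Here $w$ and $w'$ are orthonormal and supported outside the string. By polarization, $f^\dagger(w)f(w')$ is a linear combination of four mode occupations. Each occupation times $\Xi$ is half the difference of two parity operators, supported on at most $x+2\ell$ sites. Lemma 2 therefore gives

$$
|\nu(a_0^\dagger a_x)-G_\rho(x)|\le C\Big[(\ell-1)\rho^2+\frac{\rho(x+2\ell)\sqrt\epsilon}{\ell}\Big].
$$

Choose $\ell=\lceil\theta/\rho\rceil$ with $\theta=(1+\rho x)^{1/2}\epsilon^{1/4}$. Then

$$
|\nu(a_0^\dagger a_x)-G_\rho(x)|\le C\rho\,(1+\rho|x|)^{1/2}\eta^{1/8}. \tag{B5}
$$

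Negative $x$ follows by conjugation, and $x=0$ follows from the bound on $\bar q$.

### 5. Conclusion

Put $\zeta=\sum_yz(y)=\psi_{\sigma\sigma'}+O(t)$. By (B3),

$$
\|d_y-d_0\|'\le|y|\,\|a_1-a_0\|_\nu\le C|y|\rho^{3/2}.
$$

Equations (A5) and (B3) then give

$$
\|\tilde A_0-\zeta d_0\|'\le Ct\rho^{3/2}\le C\eta\sqrt\rho .
$$

Since $\|d_0\|'\le\sqrt\rho$,

$$
\langle A_0^\dagger A_x\rangle=|\zeta|^2\nu(a_0^\dagger a_x)+O(\rho\eta).
$$

Together with (2) and (B5), this proves (13) with $Z_{\sigma\sigma'}=|\zeta|^2$.

Finally, (B3) and $\rho t\le\eta$ give $\sqrt{\bar q}\le C\rho\eta$. So (14) follows from (A6). ∎

## Appendix C: Proof of Theorem 2

Equations (A4) and (A5) give $\rho_\nu=\rho+O(t^2)$ and

$$
\langle A_0^\dagger A_x\rangle=\psi_{\sigma\sigma'}^2\,\nu(a_0^\dagger a_x)+O(t). \tag{C1}
$$

Let $\pi_{xy}$ exchange two boson sites. Then

$$
1-\pi_{0x}=n_0+n_x-2n_0n_x-a_0^\dagger a_x-a_x^\dagger a_0. \tag{C2}
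$$

Put $\Delta=\nu(1-\pi_{01})\ge0$. By (7) and (C2), Lemma 1 becomes

$$
\mathcal E=\langle h_0\rangle'+J\big[\Delta+\lambda\,\nu(n_0n_1)\big]+O(t\bar q+t^3). \tag{C3}
$$

**(a)** Take the product state with site vector $\sqrt{1-\rho}\,|0\rangle+e^{i\theta}\sqrt\rho\,|1\rangle$, and average over $\theta$. It has $\Delta=0$ and $\nu(n_0n_1)=\rho^2$. Comparison with (C3) gives, in a ground state,

$$
\Delta\le\lambda+Ct,\qquad\nu(n_0n_1)\le\rho^2+Ct/\lambda. \tag{C4}
$$

Take $x\ge1$. An exchange over a distance at most $x$ is a product of at most $2x$ adjacent exchanges. Each adjacent exchange has $\|1-\pi\|_\nu=\sqrt{2\Delta}$. Using also $n_0n_x=\pi_{1x}n_0n_1\pi_{1x}$, we get

$$
\|1-\pi_{0x}\|_\nu\le Cx\sqrt\Delta,\qquad|\nu(n_0n_x)-\nu(n_0n_1)|\le Cx\sqrt\Delta. \tag{C5}
$$

The variance of $n_1+\dots+n_\ell$ is nonnegative. With (C5), this implies

$$
\nu(n_0n_1)\ge\rho_\nu^2-C\big(\ell^{-1}+\ell\sqrt\Delta\big)\qquad(\ell\ge2).
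$$

Choose $\ell$ of order $(\lambda+t)^{-1/4}$. Together with (C4), this gives

$$
|\nu(n_0n_1)-\rho^2|\le C\big[(\lambda+t)^{1/4}+t/\lambda\big].
$$

By (C2) and (C5),

$$
\operatorname{Re}\nu(a_0^\dagger a_x)=\rho_\nu-\nu(n_0n_1)+O(x\sqrt\Delta).
$$

The operator $a_0^\dagger a_x-a_x^\dagger a_0$ changes sign under conjugation by $\pi_{0x}$. So the imaginary part is also $O(x\sqrt\Delta)$. These bounds and (C1) prove (15).

**(b)** Compare with the mixture of the empty chain and the chain filled with dimers, with weights $1-\rho$ and $\rho$. It has $\Delta=0$ and $\nu(n_0n_1)=\rho$.

In any state, $\nu(n_0n_1)=\rho_\nu-\frac12\nu((n_0-n_1)^2)$. Hence (C3) gives, in a ground state,

$$
\nu\big((n_0-n_1)^2\big)\le Ct/|\lambda| .
$$

Boundaries between dimers and empty sites thus have density $O(t/|\lambda|)$. For $x\ne0$, Cauchy-Schwarz and a union bound give

$$
|\nu(a_0^\dagger a_x)|\le\tfrac12\nu\big((n_0-n_x)^2\big)\le Ct|x|/|\lambda| .
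$$

Equation (C1) completes the proof. ∎
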